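\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\lesa}{\lesssim}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\D}{|\nabla|}

\begin{document}

\title{The Division Problem for Wave Maps via the Energy Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35L15, 35L52}
\keywords{wave maps, division problem, atomic spaces, null forms, energy flux}

\begin{abstract}
We give a short proof of the theorem of Candy and Herr that the atomic space $U^2$ solves the division problem for the Wave Maps equation in every dimension $n\ge 2$. Small data global well-posedness and scattering in the critical Besov space follow. In place of bilinear restriction theory we use a Schur test, which pairs the dispersive decay of one wave with the energy flux of the other through light cones. The proof needs no wave packets, no induction on scales, and no angular or modulation cutoffs.
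\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $n\ge 2$ and $\Box=\p_t^2-\Delta$. A wave map from the Minkowski space $\RR^{1+n}$ into the sphere $\mathbb{S}^2\subset\RR^3$ is a solution of
\begin{equation}\label{eq:wm}
\Box\phi=-\phi\,Q_0(\phi,\phi),\qquad Q_0(u,v)=\p_tu\cdot\p_tv-\nabla u\cdot\nabla v .
\end{equation}
The equation is invariant under dilations of space-time, and the Besov space $\dot B^{n/2}_{2,1}$ respects this invariance while embedding into $L^\infty$. Tataru proved that small data in this space lead to global solutions which scatter, first for $n\ge4$ \cite{Ta98} and then for $n=2,3$ \cite{Ta01}. The larger space $\dot H^{n/2}$ requires in addition a renormalisation, which was found by Tao \cite{TaoWM}. The survey \cite{Ta04} describes these developments.

Because of the identity
\begin{equation}\label{eq:null}
2Q_0(u,v)=\Box(uv)-u\,\Box v-v\,\Box u,
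\end{equation}
the Besov result follows by iteration once there is a critical space $S^{n/2}$ with
\begin{equation}\label{eq:mapping}
S^{n/2}\cdot S^{n/2}\subset S^{n/2},\qquad
\Box^{-1}\big(S^{n/2}\cdot\Box S^{n/2}\big)\subset S^{n/2}.
\end{equation}
Finding such a space is called the \emph{division problem}. The solution in \cite{Ta01} is built from null frame spaces. As recounted in \cite{CH}, Tataru had first tried the atomic space $U^2$, but the proof of the necessary bilinear estimate had a gap. Candy and Herr \cite{CH} showed that $U^2$ does work. Their proof rests on an estimate of Candy \cite{Ca} for the product of transverse waves in $U^2$ and $V^2$, which is derived from Tao's wave tables \cite{TaoCone} by induction on scales. They combine it with a dual characterisation of $U^2$, a separate product theory at high modulation, and decompositions in angle and modulation. A counterpart for the Schr\"odinger equation was recently obtained by Bejenaru \cite{Be}, with a different space and again by means of bilinear restriction theory.

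In this paper we prove the theorem of Candy and Herr, for the same space and in all dimensions $n\ge2$, without any of these tools. The main step is the estimate
\begin{equation}\label{eq:key-intro}
\sum_J\|Q_0(u,\psi_J)\|_{L^2(J\times\RR^n)}^2\lesa\|u(0)\|_{L^2}^2\Big(\sum_JE_J^{3/2}\Big)^{2/3}.
\end{equation}
Here $u$ is a half wave of frequency one, the $J$ are non-overlapping time intervals, and $\psi_J$ is a free wave of energy $E_J$ and of arbitrary frequency. With $\sum_JE_J$ on the right this is classical. The better exponent is what allows us to pass from $U^2$ to $V^2$.

To prove \eqref{eq:key-intro} we regard its left side as $\|Tu(0)\|^2$ for a linear operator $T$. Up to an integrable error, the kernel of $TT^*$ is concentrated on a light cone, decays like $|t|^{-1/2}$, and involves only the derivatives of the $\psi_J$ along the generators of the cone. The energy flux controls exactly these derivatives, and Schur's test gives \eqref{eq:key-intro}. The remaining work consists of the classical $L^2$ bound for a product of two free waves and three elementary lemmas on $U^2$ and $V^2$. The first inclusion in \eqref{eq:mapping} is read off from the case of free waves. The second is dual to the statement that multiplication by a wave preserves $V^2$.

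Several of the ideas have precedents. That a $U^2\times V^2$ estimate without loss in the high frequency is the key to \eqref{eq:mapping} is the insight of \cite{CH}. Closely related to \eqref{eq:key-intro} is a result of Tao \cite{TaoInv}: given a wave of frequency one, time can be split into $\delta^{-O(1)}$ intervals on each of which the transverse bilinear $L^2$ estimate holds with constant $\delta$. Its proof also uses wave tables. Energy estimates on cones are part of the wave table construction itself \cite{TaoCone}, and null forms were estimated in physical space by energy methods in \cite{KRT,KR}. The weighted form of the flux bound which we use is due to Alinhac \cite{Al}. Our argument relies on the energy identity for $\Box$, so it does not recover the bilinear estimates for general phases in \cite{Ca}.

Section \ref{sec:div} introduces the spaces, states the main result, Theorem \ref{thm:main}, and derives global well-posedness from it. Section \ref{sec:multi} lists the ingredients and proves Theorem \ref{thm:main}. The lemmas on $U^2$ and $V^2$ are proved in Section \ref{sec:UV}, and \eqref{eq:key-intro} is proved in Section \ref{sec:flux}. We quote only the standard facts in Proposition \ref{prop:UV} and the leading term in the method of stationary phase.

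\subsection{Notation}
Implicit constants depend only on $n$ unless indicated. We write $\|\cdot\|$ and $\lr{\cdot,\cdot}$ for the norm and inner product of $L^2=L^2(\RR^n)$, and we set $L^2_J=L^2(J\times\RR^n)$ and $\lr{t}=(1+t^2)^{1/2}$. Functions are complex valued, and vector valued functions are treated componentwise. The letters $\e,\e_j$ denote signs.

Let $H_\lambda\subset L^2$ be the space of functions with Fourier support in the annulus $A_\lambda=\{\lambda/2\le|\xi|\le2\lambda\}$, and let $\Pi_\lambda$ be the orthogonal projection onto it. A function of time \emph{has frequency $\lambda$} if it takes values in $H_\lambda$. The smooth Littlewood--Paley operators $P_\lambda=P_\lambda\Pi_\lambda$, $\lambda\in2^\ZZ$, sum to the identity, and $u_\lambda=P_\lambda u$. As usual $\|f\|_{\dot B^s_{2,1}}=\sum_\lambda\lambda^s\|f_\lambda\|$.

For three frequencies $\lambda_0,\lambda_1,\lambda_2$ we denote the smallest by $\mu$ and the largest by $\Lambda$. They interact only if the two largest are comparable, which we always assume. Then
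\begin{equation}\label{eq:freq}
\lambda_0\lambda_1\lambda_2\approx\mu\Lambda^2,\qquad \lambda_i\lambda_j\gtrsim\mu\Lambda\quad(i\ne j).
\end{equation}

\section{The division problem in $U^2$}\label{sec:div}

\subsection{The spaces $U^p$ and $V^2$}
A \emph{$U^p$-atom} is a step function $\sum_{k=1}^N\ind_{[t_k,t_{k+1})}f_k$, where $-\infty<t_1<\dots<t_{N+1}=\infty$ and $\sum_k\|f_k\|^p\le1$. The space $U^p$ consists of the sums $\sum_jc_ja_j$ of atoms $a_j$ with $(c_j)\in\ell^1$, and its norm is the infimum of $\sum_j|c_j|$. If the sum has frequency $\lambda$, we may apply $\Pi_\lambda$ and assume the same of the atoms. For an interval $J$ put
\[
|v|_{V^2(J)}=\sup\Big\{\Big(\sum_{j<N}\|v(t_{j+1})-v(t_j)\|^2\Big)^{1/2}:\ t_1<\dots<t_N\text{ in }J\Big\}.
\]
The space $V^2$ consists of the right-continuous functions $v:\RR\to L^2$ which tend to $0$ at $-\infty$ and for which $\|v\|_{V^2}=\sup_t\|v(t)\|+|v|_{V^2(\RR)}$ is finite. Such functions have a limit at $+\infty$. The following facts are in \cite[Section 2]{HHK}, see also \cite{KT05}.

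\begin{proposition}\label{prop:UV}\leavevmode
\begin{enumerate}
\item[(i)] $U^p$ and $V^2$ are Banach spaces, and the embeddings $U^2\subset V^2\subset U^p$ are continuous for $2<p<\infty$.
\item[(ii)] If $G\in L^1(\RR;L^2)$, then its primitive belongs to $U^2$ and
\[
\Big\|\int_{-\infty}^tG(s)\,ds\Big\|_{U^2}\approx\sup_{\|\phi\|_{V^2}\le1}\Big|\int_\RR\lr{G,\phi}\,dt\Big|.
\]
\end{enumerate}
\end{proposition}

The adapted spaces are $U^2_\e=e^{-i\e t\D}U^2$ and $V^2_\e=e^{-i\e t\D}V^2$, with the transported norms.

\subsection{The solution space}
We use the space of \cite{CH}. For a function $u$ with $u,\D^{-1}\p_tu\in C_b(\RR;L^2)$ define the \emph{profiles}
\[
u^\e=e^{i\e t\D}\big(u+i\e\D^{-1}\p_tu\big).
\]
Then $S$ is the Banach space of all such $u$ with $u^+,u^-\in U^2$, normed by
\[
\|u\|_S=\|u^+\|_{U^2}+\|u^-\|_{U^2}.
\]
Further, $S^{n/2}$ is the space of $u\in C_b(\RR;\dot B^{n/2}_{2,1})$ with $\|u\|_{S^{n/2}}=\sum_\lambda\lambda^{n/2}\|u_\lambda\|_S<\infty$. One recovers $u$ from its profiles by
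\begin{equation}\label{eq:recover}
u=\frac12\sum_\e e^{-i\e t\D}u^\e,\qquad \p_tu=\frac12\sum_\e(-i\e\D)\,e^{-i\e t\D}u^\e .
\end{equation}
If $u$ has frequency $\lambda$ and $\Box u\in L^1_{t,loc}L^2_x$, then
\begin{equation}\label{eq:profile}
\p_tu^\e=i\e\,e^{i\e t\D}\D^{-1}\Box u .
\end{equation}
The forward solution operator is
\[
\Box^{-1}G(t)=\ind_{[0,\infty)}(t)\int_0^t\D^{-1}\sin\big((t-s)\D\big)G(s)\,ds .
\]

\begin{lemma}\label{lem:linear}\leavevmode
\begin{enumerate}
\item[(i)] Let $G\in L^1(\RR;H_\lambda)$ vanish for $t<0$. Then $\Box^{-1}G\in S$ and
\[
\lambda\|\Box^{-1}G\|_S\approx\sup\Big|\int_\RR\lr{G,\phi}\,dt\Big|,
\]
the supremum being over both signs $\e$ and all $\phi$ of frequency $\lambda$ with $\|\phi\|_{V^2_\e}\le1$.
\item[(ii)] Let $v\in S$ have frequency $\lambda$, with $\Box v\in L^1_{t,loc}L^2_x$, and let $0\le a<b\le\infty$. Then $\|\Box^{-1}(\ind_{[a,b)}\Box v)\|_S\le2\|v\|_S$, and the left side tends to $0$ as $a\to\infty$, uniformly in $b$.
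\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:profile} and Proposition \ref{prop:UV}(ii). In (ii), by \eqref{eq:profile} the profiles of $\Box^{-1}(\ind_{[a,b)}\Box v)$ are
\[
\ind_{[a,\infty)}(t)\big(v^\e(\min\{t,b\})-v^\e(a)\big).
\]
With an atom in place of $v^\e$ this is a difference of two atoms, and it vanishes once $a$ lies beyond the last jump. Now sum over an atomic decomposition and use dominated convergence.
\end{proof}

The main result is \cite[Theorem 2.2]{CH}. We include an additional factor $(\lambda_0/\Lambda)^{1/4}\le1$, which makes the summation over $\lambda_0$ immediate.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $\lambda_0,\lambda_1,\lambda_2\in2^\ZZ$ and $\Lambda=\max_j\lambda_j$. Let $u,v\in S$ have frequencies $\lambda_1$ and $\lambda_2$. Then $P_{\lambda_0}(uv)\in S$ and
\begin{equation}\label{eq:alg}
\lambda_0^{n/2}\|P_{\lambda_0}(uv)\|_S\lesa\Big(\frac{\lambda_0}{\Lambda}\Big)^{1/4}(\lambda_1\lambda_2)^{n/2}\|u\|_S\|v\|_S .
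\end{equation}
If also $\Box v\in L^1_{t,loc}L^2_x$, then $\Box^{-1}P_{\lambda_0}(u\Box v)\in S$ and
\begin{equation}\label{eq:div}
\lambda_0^{n/2}\|\Box^{-1}P_{\lambda_0}(u\Box v)\|_S\lesa\Big(\frac{\lambda_0}{\Lambda}\Big)^{1/4}(\lambda_1\lambda_2)^{n/2}\|u\|_S\|v\|_S .
\end{equation}
\end{theorem}

\subsection{Global well-posedness for small data}
We look for solutions of \eqref{eq:wm} of the form $\phi=\phi_*+u$ with a constant $\phi_*\in\RR^3$, $|\phi_*|\le1$. The case $\phi_*=0$ is the model problem of \cite{CH}, and maps into the sphere have $|\phi_*|=1$. Let $\mathcal B=\dot B^{n/2}_{2,1}\times\dot B^{n/2-1}_{2,1}$, and let $Z\subset S^{n/2}$ be the Banach space with norm
\[
\|u\|_Z=\|u\|_{S^{n/2}}+\sup_\lambda\lambda^{n/2-2}\|\Box u_\lambda\|_{L^\infty_tL^2_x}.
\]

\begin{corollary}\label{cor:gwp}
If $(f,g)$ is sufficiently small in $\mathcal B$, then \eqref{eq:wm} has a global solution $\phi_*+u$ with $(u,\p_tu)\in C_b(\RR;\mathcal B)$ and $(u,\p_tu)(0)=(f,g)$. It depends Lipschitz continuously on $(f,g)$, and $(u,\p_tu)$ approaches a free wave in $\mathcal B$ as $t\to\pm\infty$. On $[0,\infty)$ it is the only solution with these data which is the restriction of a small element of $Z$.
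\end{corollary}

\begin{proof}
By time reversal it suffices to consider $t\ge0$. Let $u,v,w\in Z$ have frequencies $\lambda_1,\lambda_2,\lambda_3$. We claim that
\begin{equation}\label{eq:tri}
\|\Box^{-1}(u\,Q_0(v,w))\|_Z\lesa(\lambda_1\lambda_2\lambda_3)^{n/2}\|u\|_S\|v\|_S\|w\|_S .
\end{equation}
For the $S^{n/2}$ part of the norm, write $2uQ_0(v,w)=u\Box(vw)-(uw)\Box v-(uv)\Box w$. Decompose $vw$, $uw$ and $uv$ dyadically, and apply \eqref{eq:div} and \eqref{eq:alg}. The factor $(\lambda_0/\Lambda)^{1/4}$ makes all sums converge.

For the other part let $\nu=\max\{\lambda_1,\lambda_2,\lambda_3\}$, and estimate $P_\lambda(uQ_0(v,w))$ at a fixed time by the H\"older and Bernstein inequalities. If $\lambda\approx\nu$, put the factor of highest frequency in $L^2$ and the others in $L^\infty$. This gives $\nu^{2-n/2}$ times the right side of \eqref{eq:tri}. If $\lambda\ll\nu$, two factors have frequency $\approx\nu$. Putting both in $L^2$ gives the constant $\lambda^{n/2}\nu^{2-n}\le\lambda^{2-n/2}$. This proves \eqref{eq:tri}. The same argument, with Lemma \ref{lem:linear}(ii) for the term $\Box(vw)$, gives $\|\Box^{-1}Q_0(v,w)\|_Z\lesa(\lambda_2\lambda_3)^{n/2}\|v\|_S\|w\|_S$. Both bounds sum over frequencies to multilinear estimates on $Z$. The dyadic expansions of the nonlinear terms converge in $L^\infty_tL^{n/2}_x$, because $\mathcal B\subset L^\infty\times L^n$.

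Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. Let $z^{(\lambda)}$ be $\chi(\lambda t)$ times the free wave with data $(f_\lambda,g_\lambda)$. Then $\Box z^{(\lambda)}$ is supported in $-1/\lambda\le t\le0$ and has $L^2_x$ norm $\lesa\lambda^2\|f_\lambda\|+\lambda\|g_\lambda\|$. By \eqref{eq:profile} and Proposition \ref{prop:UV}(ii), $z=\sum_\lambda z^{(\lambda)}$ satisfies $\|z\|_Z\lesa\|(f,g)\|_{\mathcal B}$. Hence
\[
u\mapsto z-\Box^{-1}\big((\phi_*+u)Q_0(u,u)\big)
\]
is a contraction on a small ball of $Z$. It depends only on the values of $u$ for $t\ge0$, so we obtain existence, uniqueness and Lipschitz dependence. Each profile $u_\lambda^\e\in U^2$ has a limit at $+\infty$. Scattering follows from \eqref{eq:recover} and dominated convergence in $\lambda$.
\end{proof}

\section{Multilinear estimates}\label{sec:multi}

\subsection{The ingredients}
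We first state three lemmas, which are proved in Section \ref{sec:UV} and have nothing to do with the wave equation. In the first two, the intervals $I$ have the form $[a,b)$ with $-\infty<a<b\le\infty$.

\begin{lemma}[Concatenation]\label{lem:concat}
Let $X=U^2$ or $X=V^2$. For finitely many disjoint intervals $I$ and functions $F_I\in X$,
\[
\Big\|\sum_I\ind_IF_I\Big\|_X^2\lesa\sum_I\|F_I\|_X^2 .
\]
\end{lemma}

For $F:\RR\to L^2$ put $[F]=\sup_{h>0}h^{-1/4}\|F(\cdot+h)-F\|_{L^2_{t,x}}$.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $F\in C^1(\RR;L^2)$ with $[F]<\infty$ and $F'\in L^2_{t,x}$. For $I=[a,b)$ we have $\ind_I(F-F(a))\in U^2$ and
\[
|F|_{V^2(\overline I)}\lesa\|\ind_I(F-F(a))\|_{U^2}\lesa[F]^{2/3}\|F'\|_{L^2_I}^{1/3}.
\]
\end{lemma}

\begin{lemma}[Multipliers on $V^2$]\label{lem:mult}
Let $2<r<\infty$. Let $L(t)$ be a strongly continuous family of linear operators on $L^2$ with norms at most $A$, and put
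\[
\gamma(J)=\sup_{\|g\|\le1}|L(\cdot)g|_{V^2(J)}.
\]
Suppose that $\sum_J\gamma(J)^r\le A^r$ for every finite family of non-overlapping compact intervals. Then $\|L(t)\phi(t)\|_{V^2}\lesa_rA\|\phi\|_{V^2}$ for all $\phi\in V^2$.
\end{lemma}

The last ingredient is \eqref{eq:key-intro}, which is proved in Section \ref{sec:flux}.

\begin{theorem}[Null form estimate]\label{thm:flux}
Let $\lambda>0$ and $f\in H_1$. For finitely many non-overlapping compact intervals $J$ and functions $g_J\in H_\lambda$,
\[
\sum_J\big\|Q_0\big(e^{-i\e_1t\D}f,e^{-i\e_2t\D}g_J\big)\big\|_{L^2_J}^2\lesa\lambda^2\|f\|^2\Big(\sum_J\|g_J\|^3\Big)^{2/3}.
\]
\end{theorem}

\subsection{Products of free waves}
Fix frequencies $\lambda_0,\lambda_1,\lambda_2$ and signs $\e_0,\e_1,\e_2$. For $\xi\in A_{\lambda_1}$ and $\eta\in A_{\lambda_2}$ with $\zeta=\xi+\eta\in A_{\lambda_0}$ put
\[
\tau=\e_1|\xi|+\e_2|\eta|,\qquad\Omega=\e_0|\zeta|-\tau,\qquad\alpha=\Big|\e_1\frac{\xi}{|\xi|}-\e_2\frac{\eta}{|\eta|}\Big|\le2 .
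\]
Expanding the squares gives
\begin{equation}\label{eq:symbol}
\tau^2-|\zeta|^2=\e_1\e_2|\xi||\eta|\alpha^2 .
\end{equation}
Given a bounded symbol $m(\xi,\eta)$, define $B^m_t:H_{\lambda_1}\times H_{\lambda_2}\to H_{\lambda_0}$ by
\[
\widehat{B^m_t(f,g)}(\zeta)=(2\pi)^{-n}\int e^{it\Omega}\,m(\xi,\zeta-\xi)\,\widehat f(\xi)\,\widehat g(\zeta-\xi)\,d\xi,\qquad\zeta\in A_{\lambda_0}.
\]
Thus $B^1_t(f,g)=e^{i\e_0t\D}\Pi_{\lambda_0}\big(e^{-i\e_1t\D}f\cdot e^{-i\e_2t\D}g\big)$ and $\p_tB^m_t=iB^{m\Omega}_t$. The next lemma comes from the classical Cauchy--Schwarz argument of \cite{KM,FK}.

\begin{lemma}\label{lem:free}
Suppose that $|m|\le M$ and $|m\Omega|\le\min\{K\alpha^2,D\}$. If $\|f\|,\|g\|\le1$, then $F(t)=B^m_t(f,g)$ satisfies
\[
\|F(t)\|\lesa\mu^{\frac n2}M,\qquad
[F]\lesa\mu^{\frac{n-1}2}M^{\frac34}K^{\frac14},\qquad
\|F'\|_{L^2_{t,x}}\lesa\mu^{\frac{n-1}2}D^{\frac34}K^{\frac14}.
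\]
In particular $[F]^{2/3}\|F'\|_{L^2_{t,x}}^{1/3}\lesa\mu^{\frac{n-1}2}M^{\frac12}(KD)^{\frac14}$.
\end{lemma}

\begin{proof}
We show that for every symbol $m$
\begin{equation}\label{eq:free}
\begin{split}
\|B^m_t(f,g)\|&\lesa\mu^{\frac n2}\sup|m|\;\|f\|\|g\|,\\
\|B^m(f,g)\|_{L^2_{t,x}}&\lesa\mu^{\frac{n-1}2}\sup\big(|m|\alpha^{-\frac12}\big)\,\|f\|\|g\| .
\end{split}
\end{equation}
The lemma follows, since $F(t+h)-F(t)$ has symbol $m(e^{ih\Omega}-1)$, $F'$ has symbol $im\Omega$, and
\[
|m(e^{ih\Omega}-1)|\le2|m|\,|h\Omega|^{\frac14}\le2h^{\frac14}M^{\frac34}K^{\frac14}\alpha^{\frac12},\qquad
|m\Omega|\le D^{\frac34}K^{\frac14}\alpha^{\frac12}.
\]

In proving \eqref{eq:free} we may assume that $\widehat f$ or $\widehat g$ is supported in a cube of side $\lesa\mu$. This is automatic unless $\mu=\lambda_0$. In that case split $\widehat f$ along a grid of cubes $q$ of side $\mu$. The piece $f_q$ interacts only with the part $g_q$ of $g$ whose frequencies lie within $2\mu$ of $-q$, and $\sum_q\|f_q\|\|g_q\|\lesa\|f\|\|g\|$.

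Fix $\zeta$. Then $k(\xi)=m(\xi,\zeta-\xi)\widehat f(\xi)\widehat g(\zeta-\xi)$ is supported in a cube $q$ of side $\lesa\mu$, and the first bound follows from Cauchy--Schwarz. For the second, note that $|\nabla_\xi\Omega|=\alpha$, which vanishes only on the line $\RR\zeta$. Each level set $\Sigma_s=\{\xi:\Omega=s\}$ is an ellipsoid or a sheet of a hyperboloid, possibly degenerate, with foci $0$ and $\zeta$. It bounds a convex set, so $\Sigma_s\cap q$ has area $\lesa\mu^{n-1}$. The coarea formula, Plancherel's theorem in $t$ and Cauchy--Schwarz give
\[
\int_\RR\Big|\int e^{it\Omega}k\,d\xi\Big|^2dt
=2\pi\int_\RR\Big|\int_{\Sigma_s}\frac k\alpha\,d\mathcal H^{n-1}\Big|^2ds
\lesa\mu^{n-1}\int\frac{|k|^2}{\alpha}\,d\xi .
\]
Integrating in $\zeta$ proves \eqref{eq:free}.
\end{proof}

\subsection{A product estimate in $V^2$}
The next statement is the only one that uses Theorem \ref{thm:flux}.

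\begin{proposition}\label{prop:V2}
Let $u\in U^2_{\e_1}$ and $\phi\in V^2_{\e_2}$ have frequencies $\lambda_1$ and $\lambda_2$. Then $\Pi_{\lambda_0}(u\phi)=w_++w_-$, where $w_\pm\in V^2_\pm$ have frequency $\lambda_0$ and
\[
\|w_\pm\|_{V^2_\pm}\lesa\lambda_1^{\frac n2}\Big(\frac{\mu}{\lambda_1}\Big)^{\frac n2-\frac34}\|u\|_{U^2_{\e_1}}\|\phi\|_{V^2_{\e_2}}.
\]
\end{proposition}

\begin{proof}
After rescaling space-time we have $\lambda_1=1$. Then $\mu\le1$, and $\lambda_2/\lambda_0\lesa\mu^{-1}$ by \eqref{eq:freq}.

\emph{Step 1: the splitting.} For each sign $\e_0$ let
\[
m=\frac12\Big(1+\frac{\e_0\tau}{\max\{|\tau|,|\zeta|\}}\Big),\qquad
w_{\e_0}=e^{-i\e_0t\D}B^m_t\big(e^{i\e_1t\D}u,\,e^{i\e_2t\D}\phi\big).
\]
The two symbols lie in $[0,1]$ and add up to $1$, so $w_++w_-=\Pi_{\lambda_0}(u\phi)$. Fix $\e_0$ and $f\in H_1$ with $\|f\|=1$, and put $L(t)g=B^m_t(f,\Pi_{\lambda_2}g)$. It suffices to show that
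\begin{equation}\label{eq:goal}
\|L(t)v(t)\|_{V^2}\lesa\mu^{\frac n2-\frac34}\|v\|_{V^2}\qquad\text{for all }v\in V^2.
\end{equation}
Indeed, Lemma \ref{lem:concat} then gives the proposition when $e^{i\e_1t\D}u$ is an atom, and the general case follows by summation.

By \eqref{eq:symbol}, $|\tau|\ge|\zeta|$ if $\e_1=\e_2$, and $|\tau|\le|\zeta|$ otherwise. Hence $m=0$ if $\e_1=\e_2=-\e_0$, and in the remaining cases
\begin{equation}\label{eq:sigma}
m\Omega=\e_0\frac{|\zeta|^2-\tau^2}{\sigma},\qquad
\sigma=\begin{cases}2|\zeta|&\text{if }\e_1\ne\e_2,\\ |\xi|+|\eta|+|\zeta|&\text{if }\e_0=\e_1=\e_2.\end{cases}
\end{equation}

\emph{Step 2: one interval.} We apply Lemma \ref{lem:free} with $M=1$. By \eqref{eq:symbol} we have $|m\Omega|=|\xi||\eta|\alpha^2/\sigma$. If the signs are equal we can therefore take $K\approx D\approx1$. If $\e_1\ne\e_2$, then also $|m\Omega|\le|\zeta|/2$, so we can take $K\approx\lambda_2/\lambda_0$ and $D\approx\min\{K,\lambda_0\}$. Here $KD\lesa\min\{(\lambda_2/\lambda_0)^2,\lambda_2\}\lesa1$, because $\lambda_2\gg1$ forces $\lambda_0\approx\lambda_2$. So in both cases $KD\lesa1$ and $K\lesa\mu^{-1}$.

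It follows that $L(t)$ has norm $\lesa\mu^{n/2}$, and that $[Lg]\lesa\mu^{\frac{n-1}2-\frac14}\le1$ for $\|g\|\le1$. Let $\gamma(J)$ be as in Lemma \ref{lem:mult}, and put $\beta(J)=\sup_{\|g\|\le1}\|\p_tLg\|_{L^2_J}<\infty$. Lemmas \ref{lem:interp} and \ref{lem:free} give the two bounds
\begin{equation}\label{eq:gamma}
\gamma(J)\lesa\mu^{\frac{n-1}2},\qquad\gamma(J)\lesa\beta(J)^{\frac13}.
\end{equation}

\emph{Step 3: many intervals.} Let $g\in H_{\lambda_2}$, and write $u_f=e^{-i\e_1t\D}f$ and $\psi_g=e^{-i\e_2t\D}g$. The symbol of $2Q_0(u_f,\psi_g)$ is $|\zeta|^2-\tau^2$. If $\e_1\ne\e_2$, then \eqref{eq:sigma} says that
\[
\p_tLg=i\e_0e^{i\e_0t\D}\D^{-1}\Pi_{\lambda_0}Q_0(u_f,\psi_g).
\]
If the signs are equal, we use $\sigma^{-1}=\int_0^\infty e^{-s\sigma}ds$ and obtain
\[
\p_tLg=2i\e_0e^{i\e_0t\D}\int_0^\infty e^{-s\D}\Pi_{\lambda_0}Q_0\big(e^{-s\D}u_f,e^{-s\D}\psi_g\big)\,ds .
\]
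The operator $e^{-s\D}\Pi_{\lambda_0}$ has norm at most $e^{-s\lambda_0/2}$. In both cases Theorem \ref{thm:flux} and Minkowski's inequality yield, for any finite family of non-overlapping compact intervals,
\[
\sum_J\|\p_tLg_J\|_{L^2_J}^2\lesa\Big(\frac{\lambda_2}{\lambda_0}\Big)^2\Big(\sum_J\|g_J\|^3\Big)^{2/3}.
\]
Taking the supremum over $\|g_J\|\le\beta(J)^2$ gives $\sum_J\beta(J)^6\lesa\mu^{-2}(\sum_J\beta(J)^6)^{2/3}$, that is, $\sum_J\beta(J)^6\lesa\mu^{-6}$. Let $r=36n$. In $\gamma(J)^r$ we estimate $18$ factors by the second bound in \eqref{eq:gamma} and the others by the first, which gives
\[
\sum_J\gamma(J)^r\lesa\mu^{(r-18)\frac{n-1}2-6}=\mu^{r(\frac n2-\frac34)+3}\le\mu^{r(\frac n2-\frac34)}.
\]
Now \eqref{eq:goal} follows from Lemma \ref{lem:mult}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Since $P_{\lambda_0}=P_{\lambda_0}\Pi_{\lambda_0}$ and $P_{\lambda_0}$ is bounded on $S$, we may replace $P_{\lambda_0}$ by $\Pi_{\lambda_0}$.

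\begin{proof}[Proof of \eqref{eq:alg}]
The function $w=\Pi_{\lambda_0}(uv)$ and its time derivative belong to $C_b(\RR;H_{\lambda_0})$. By \eqref{eq:recover} and the product rule, its profiles are
\[
w^{\e_0}(t)=\frac14\sum_{\e_1,\e_2}B^m_t\big(u^{\e_1}(t),v^{\e_2}(t)\big),\qquad m=1+\frac{\e_0\tau}{|\zeta|}.
\]
Here $|m\Omega|=|\xi||\eta|\alpha^2/|\zeta|$ by \eqref{eq:symbol}. So Lemma \ref{lem:free} applies with $M\approx\Lambda/\lambda_0$ and $K\approx D\approx\lambda_1\lambda_2/\lambda_0\approx\mu M^2$, where we used \eqref{eq:freq}. Together with Lemma \ref{lem:interp} it gives, for every interval $I=[a,b)$,
\[
\|\ind_IB^m(f,g)\|_{U^2}\lesa\big(\mu^{\frac n2}M+\mu^{\frac{n-1}2}M^{\frac12}K^{\frac12}\big)\|f\|\|g\|\lesa\mu^{\frac n2}M^{\frac32}\|f\|\|g\|.
\]
Applied to two atoms $\sum_I\ind_If_I$ and $\sum_{I'}\ind_{I'}g_{I'}$, the operator $B^m$ produces $\sum_{I,I'}\ind_{I\cap I'}B^m(f_I,g_{I'})$. By Lemma \ref{lem:concat} this has $U^2$ norm $\lesa\mu^{n/2}M^{3/2}$. Summing over atomic decompositions, we find that $w\in S$ and
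\[
\|w\|_S\lesa\mu^{\frac n2}M^{\frac32}\|u\|_S\|v\|_S\approx\Big(\frac{\lambda_1\lambda_2}{\lambda_0}\Big)^{\frac n2}\Big(\frac{\lambda_0}\Lambda\Big)^{n-\frac32}\|u\|_S\|v\|_S .
\]
As $n\ge2$, this implies \eqref{eq:alg}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:div}]
First let $G\in L^1(\RR;H_{\lambda_2})$ vanish for $t<0$. For $\phi\in V^2_\e$ of frequency $\lambda_0$ we have
\[
\int_\RR\lr{\Pi_{\lambda_0}(uG),\phi}\,dt=\int_\RR\lr{G,\Pi_{\lambda_2}(\overline u\phi)}\,dt .
\]
By \eqref{eq:recover}, $\overline u$ is the sum of a function in $U^2_+$ and one in $U^2_-$, both of frequency $\lambda_1$ and of norm at most $\|u\|_S$. We apply Proposition \ref{prop:V2}, with $\lambda_0$ and $\lambda_2$ interchanged, and use Lemma \ref{lem:linear}(i) on both sides. The result is
\begin{equation}\label{eq:G}
\|\Box^{-1}\Pi_{\lambda_0}(uG)\|_S\lesa C\,\|u\|_S\|\Box^{-1}G\|_S,\qquad
C=\frac{\lambda_2}{\lambda_0}\lambda_1^{\frac n2}\Big(\frac\mu{\lambda_1}\Big)^{\frac n2-\frac34}.
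\end{equation}
By \eqref{eq:freq} and $n\ge2$,
\[
C=\Big(\frac{\lambda_1\lambda_2}{\lambda_0}\Big)^{\frac n2}\Big(\frac{\mu\lambda_0}{\lambda_1\lambda_2}\Big)^{\frac n2-1}\Big(\frac\mu{\lambda_1}\Big)^{\frac14}
\lesa\Big(\frac{\lambda_1\lambda_2}{\lambda_0}\Big)^{\frac n2}\Big(\frac{\lambda_0}\Lambda\Big)^{\frac14}.
\]
Now take $G=\ind_{[a,b)}\Box v$ with $0\le a<b<\infty$. By \eqref{eq:G} and Lemma \ref{lem:linear}(ii), the functions $\Box^{-1}\Pi_{\lambda_0}(u\ind_{[0,b)}\Box v)$ have $S$ norm $\lesa C\|u\|_S\|v\|_S$ and are Cauchy in $S$ as $b\to\infty$. They agree with $\Box^{-1}\Pi_{\lambda_0}(u\Box v)$ for $t\le b$. This function is therefore their limit, and \eqref{eq:div} follows.
\end{proof}

\section{Three lemmas on $U^2$ and $V^2$}\label{sec:UV}

Lemma \ref{lem:concat} is known, see \cite[Appendix B]{KT18}, and Lemma \ref{lem:interp} is a local form of the standard embedding of $\dot B^{1/2}_{2,1}$ into $U^2$ \cite{KT05}. Lemma \ref{lem:mult} is in the spirit of Young's integral \cite{Yo}.

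\begin{proof}[Proof of Lemma \ref{lem:concat}]
Let $X=U^2$. Write $F_I=c_I\sum_kp_{I,k}a_{I,k}$ with atoms $a_{I,k}$, weights $p_{I,k}\ge0$ satisfying $\sum_kp_{I,k}=1$, and $0\le c_I\le2\|F_I\|_{U^2}$. Then $\sum_I\ind_IF_I$ is the average, with weights $\prod_Ip_{I,k_I}$, of the step functions $\sum_Ic_I\ind_Ia_{I,k_I}$. Each of these is $(\sum_Ic_I^2)^{1/2}$ times an atom.

Let $X=V^2$ and fix $t_1<\dots<t_N$. The squared increments with both endpoints in the same $I$ add up to at most $|F_I|_{V^2(\RR)}^2$. Each $I$ contains an endpoint of at most two other increments, and these contribute $\lesa\sum_I\sup_t\|F_I(t)\|^2$ in total.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
The first inequality follows from $U^2\subset V^2$ and the continuity of $F$. For the second we expand $F$ in Haar functions. Let $h$ run through $2^{-k}(b-a)$, $k\ge0$, if $b<\infty$, and through $2^\ZZ$ if $b=\infty$. Let $F_h$ vanish outside $I$ and equal the mean of $F$ on each interval $[a+jh,a+(j+1)h)\subset I$. On the two halves of an interval $[s,s+2h)$ on which $F_{2h}$ is such a mean, $F_h-F_{2h}$ takes the values
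\[
\mp\frac1{2h}\int_s^{s+h}\big(F(t+h)-F(t)\big)\,dt .
\]
The $U^2$ norm of a step function is at most the $\ell^2$ norm of its values. This remains true for infinitely many consecutive steps, since the truncations are then Cauchy in $U^2$. By Cauchy--Schwarz,
\[
\|F_h-F_{2h}\|_{U^2}^2\le\frac1h\int_a^{b-h}\|F(t+h)-F(t)\|^2dt\le\min\big\{h\|F'\|_{L^2_I}^2,\ h^{-1/2}[F]^2\big\}.
\]
Hence $\sum_h\|F_h-F_{2h}\|_{U^2}\lesa[F]^{2/3}\|F'\|_{L^2_I}^{1/3}$. As $h\to0$ we have $F_h\to\ind_IF$ pointwise. So the series telescopes to $\ind_I(F-c)$, where $c$ is the mean of $F$ over $I$, or the limit of its means over $[a,a+h)$ if $b=\infty$. Finally $\|F(a)-c\|\le\|\ind_I(F-c)\|_{U^2}$, so we may replace $c$ by $F(a)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mult}]
The function $L\phi$ is right-continuous, tends to $0$ at $-\infty$, and is bounded by $A\|\phi\|_{V^2}$. Fix $t_1<\dots<t_N$. Its increments are
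\[
L(t_{j+1})\big(\phi(t_{j+1})-\phi(t_j)\big)+\big(L(t_{j+1})-L(t_j)\big)\phi(t_j).
\]
The first terms have $\ell^2$ norm at most $A\|\phi\|_{V^2}$. Denote the $\ell^2$ norm of the second terms by $\Gamma(\phi)$. This is a seminorm, and it is continuous under uniform convergence. Define $p>2$ by $\frac1p+\frac1r=\frac12$. Since $V^2\subset U^p$, it suffices to bound $\Gamma$ on a $U^p$-atom $\sum_I\ind_Ig_I$. Let $J_I$ be the union of the intervals $[t_j,t_{j+1}]$ with $j<N$ and $t_j\in I$. The nonempty $J_I$ are non-overlapping compact intervals, so H\"older's inequality gives
\[
\Gamma\Big(\sum_I\ind_Ig_I\Big)^2\le\sum_I\gamma(J_I)^2\|g_I\|^2\le\Big(\sum_I\gamma(J_I)^r\Big)^{2/r}\le A^2.\qedhere
\]
\end{proof}

\section{The null form estimate for piecewise free waves}\label{sec:flux}

It remains to prove Theorem \ref{thm:flux}. We begin with the flux bound and the kernel bound.

\subsection{Energy flux and dispersion}

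\begin{lemma}\label{lem:ghost}
Let $\psi$ be a free wave with compact frequency support and finite energy $E=\|\p_t\psi\|^2+\|\nabla\psi\|^2$. Fix $(s,y)\in\RR^{1+n}$, let $r=|x-y|$, and let $\p_r$ be the corresponding radial derivative. Then
\[
\int_{\RR^{1+n}}\lr{t-s\mp r}^{-2}\,|(\p_t\pm\p_r)\psi|^2\,dx\,dt\le\pi E .
\]
\end{lemma}

\begin{proof}
The density $e=|\p_t\psi|^2+|\nabla\psi|^2$ satisfies $\p_te=2\operatorname{div}\operatorname{Re}(\overline{\p_t\psi}\,\nabla\psi)$. An integration by parts gives
\[
\frac d{dt}\int\arctan(t-s\mp r)\,e\,dx=\int\frac{e\pm2\operatorname{Re}(\overline{\p_t\psi}\,\p_r\psi)}{\lr{t-s\mp r}^2}\,dx\ge\int\frac{|(\p_t\pm\p_r)\psi|^2}{\lr{t-s\mp r}^2}\,dx .
\]
Now integrate in $t$ and use $|\arctan|\le\pi/2$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Fix $\kappa\in C_0^\infty(0,\infty)$. For a polynomial $p$ on $\RR^n$ of degree at most $2$, let $|p|$ be the largest modulus of its coefficients, and put
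\[
K_p(t,x)=\int_{\RR^n}e^{i(x\cdot\xi-t|\xi|)}\kappa(|\xi|)\,p\Big(\frac\xi{|\xi|}\Big)\,d\xi .
\]
Then for $r>0$ and $|\theta|=1$,
\[
|K_p(t,r\theta)|\lesa_\kappa\lr t^{-1/2}\sum_\pm\lr{t\mp r}^{-2}|p(\pm\theta)|+\lr t^{-3/2}|p| .
\]
\end{lemma}

\begin{proof}
Use polar coordinates $\xi=\rho\omega$. If $r<\max\{1,|t|/2\}$, then either $|t|\le2$ or $|r\theta\cdot\omega-t|\ge|t|/2$. So the integral in $\rho$ is $O(\lr t^{-2}|p|)$. Otherwise $r\gtrsim\lr t$. By stationary phase \cite[Theorem 7.7.5]{Ho}, there are constants $c_\pm$ such that for $\rho$ in the support of $\kappa$
\[
\int_{\mathbb S^{n-1}}e^{i\rho r\theta\cdot\omega}p(\omega)\,d\omega=\sum_\pm c_\pm(\rho r)^{-\frac{n-1}2}e^{\pm i\rho r}p(\pm\theta)+O\big(r^{-\frac{n+1}2}|p|\big).
\]
Integrating against $e^{-i\rho t}\kappa(\rho)\rho^{n-1}d\rho$ turns the main terms into $r^{-\frac{n-1}2}p(\pm\theta)$ times Schwartz functions of $t\mp r$. Since $n\ge2$, the claim follows.
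\end{proof}

\subsection{The Schur test}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
By complex conjugation we may assume $\e_1=+1$. Let $\psi_J=e^{-i\e_2t\D}g_J$, which has energy $E_J\approx\lambda^2\|g_J\|^2$. For $z=(t,x)$ and $\omega\in\RR^n$ put
\[
X(z)=(X_0,X')(z)=\sum_J\ind_J(t)(\p_t\psi_J,\nabla\psi_J)(z),\qquad\ell_z(\omega)=X_0(z)+\omega\cdot X'(z).
\]
Choose a real $\chi\in C_0^\infty(0,\infty)$ equal to $1$ on $[1/2,2]$, and define for $f\in L^2$
\[
Tf(z)=-i(2\pi)^{-n}\int e^{i(x\cdot\xi-t|\xi|)}|\xi|\chi(|\xi|)\,\ell_z\Big(\frac\xi{|\xi|}\Big)\widehat f(\xi)\,d\xi .
\]
If $f\in H_1$, then $Tf=\sum_J\ind_JQ_0(e^{-it\D}f,\psi_J)$. So we have to show that the square of the norm of $T:L^2\to L^2_{t,x}$ is $\lesa\mathcal E$, where $\mathcal E=(\sum_JE_J^{3/2})^{2/3}$.

The kernel of $TT^*$ at $(z,z')$ is $K_p(z-z')$, with $p=\ell_z\overline{\ell_{z'}}$ and $\kappa(\rho)=(2\pi)^{-n}\rho^2\chi(\rho)^2$. Write $z'=(s,y)$ and $x-y=r\theta$, and set
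\[
W(z,z')=\lr{t-s}^{-1/2}\sum_\pm\lr{t-s\mp r}^{-2}|\ell_z(\pm\theta)|^2+\lr{t-s}^{-3/2}|X(z)|^2 .
\]
Interchanging $z$ and $z'$ reverses the signs of both $t-s$ and $\theta$. Hence $W(z',z)$ is the same expression with $\ell_{z'}$ and $X(z')$ in place of $\ell_z$ and $X(z)$. Lemma \ref{lem:kernel} and Cauchy--Schwarz therefore give
\[
|K_p(z-z')|\lesa W(z,z')^{1/2}\,W(z',z)^{1/2}.
\]
Let $G\in L^2_{t,x}$. Since $X\in L^2_{t,x}$, the integrals defining $\|T^*G\|^2$ converge absolutely, and
\begin{align*}
\|T^*G\|^2&\lesa\iint W(z,z')^{1/2}|G(z')|\cdot W(z',z)^{1/2}|G(z)|\,dz\,dz'\\
&\le\|G\|_{L^2_{t,x}}^2\,\sup_{z'}\int W(z,z')\,dz .
\end{align*}

Fix $z'$. The second term of $W$ has integral $\lesa\max_JE_J\le\mathcal E$. The first has integral $\int_\RR\lr{t-s}^{-1/2}\Phi(t)\,dt$, where $\Phi$ vanishes outside the intervals $J$ and
\[
\Phi(t)=\sum_\pm\int_{\RR^n}\lr{t-s\mp r}^{-2}|(\p_t\pm\p_r)\psi_J|^2\,dx\qquad\text{for almost every }t\in J.
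\]
On $J$ we have $\Phi\lesa E_J$ by conservation of energy, and $\int_J\Phi\,dt\lesa E_J$ by Lemma \ref{lem:ghost}. So for every subinterval $J'\subset J$,
\[
\int_{J'}\Phi\,dt\lesa E_J\min\{1,|J'|\}\le E_J|J'|^{1/3}.
\]
As the intervals do not overlap, H\"older's inequality gives
\[
\int_{|t-s|\le R}\Phi\,dt\lesa\sum_JE_J\,\big|J\cap[s-R,s+R]\big|^{1/3}\lesa R^{1/3}\mathcal E .
\]
Summing over $R=1,2,4,\dots$, we conclude that
\[
\int_\RR\lr{t-s}^{-1/2}\Phi(t)\,dt\lesa\sum_RR^{-1/2}R^{1/3}\mathcal E\lesa\mathcal E .\qedhere
\]
\end{proof}

\end{document}
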